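\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\DD{\mathbb D}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\NN{\mathcal N}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\inv{^{-1}}
\def\lieg{\mathfrak g}
\def\lieh{\mathfrak h}
\def\lieA{\mathfrak A}
\def\mm{\mathfrak m}
\def\phi{\varphi}
\def\pr{{\operatorname{pr}}}
\def\codim{\operatorname{codim}}
\def\rank{\operatorname{rank}}
\def\ind{\operatorname{ind}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\coker{\operatorname{coker}}
\def\length{\operatorname{length}}
\def\bi{{\mathbf i}}
\def\bj{{\mathbf j}}
\def\bk{{\mathbf k}}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
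\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\title{Luna strata and the index of a representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G20, 14L30, 32M05}
\keywords{Luna strata, vector fields, index, lifting automorphisms}

\begin{document}
\begin{abstract}
Let $V$ be a module of a complex reductive group $G$ and let $Z=\quot VG$. Schwarz showed that the Luna stratification of $Z$ is intrinsic if all vector fields on $Z$ lift to $V$. For $G$ semisimple and every $V$ of index greater than one, we determine which vector fields lift, and we show that an automorphism of $Z$ permutes the strata as soon as it permutes those of codimension one. If there are no strata of codimension one, then $Z$ determines the linear group itself among those of this kind, and every holomorphic automorphism of $Z$ lifts to $V$. There are versions for reductive groups acting on smooth affine varieties. The bounds on the index are sharp.
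\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. Let $G$ be a reductive group, possibly disconnected, with Lie algebra $\lieg$. Let $X$ be a smooth irreducible affine $G$-variety with quotient $\pi\colon X\to Z=\quot XG$. Over each $z\in Z$ lies one closed orbit $Gx$, and the $G_x$-module $T_xX/T_x(Gx)$ is the \emph{slice representation} at $z$. The \emph{strata} of $Z$ are the irreducible components of the sets $Z_{(H)}$ on which $G_x$ is conjugate to a given group $H$ \cite{Luna}. The open stratum is denoted $Z_\pr$, and $X_\pr=\pi\inv(Z_\pr)$. One says that $X$ has FPIG (resp.\ TPIG) if the isotropy groups on $X_\pr$ are finite (resp.\ trivial), and that $X$ is \emph{$k$-principal} if $X\setminus X_\pr$ has codimension at least $k$. It is \emph{$k$-modular} if it has FPIG and, for all $n\geq1$, the points with $n$-dimensional isotropy group have codimension at least $n+k$. It is \emph{$k$-large} if it is both $k$-principal and $k$-modular.

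The stratification is \emph{intrinsic} if all automorphisms of $Z$ permute the strata. We call it \emph{locally intrinsic} if every biholomorphism between open subsets of $Z$ preserves the dimension of the stratum through a point. The second property implies the first, because the strata of a given dimension are the connected components of their union.

Kuttler and Reichstein \cite{KR} asked when the stratification is intrinsic. Let $\lieA(X)$ and $\lieA(Z)$ be the modules of derivations of the coordinate rings. Schwarz \cite[Theorem 1.1]{SchVF} proved that it suffices for $\pi_*\colon\lieA(X)^G\to\lieA(Z)$ to be surjective. Given FPIG, this is so if $X$ is $3$-principal, or $2$-large, or $2$-principal with orthogonal slice representations \cite[Theorem 1.3]{SchVF}. We strengthen these results by means of a classical invariant.

Let $\lieg_i$ be the simple ideals of $\lieg$. For a $G$-module $W$ put $\kappa_W(\xi)=\tr_W(\xi^2)$, $\xi\in\lieg$. On $\lieg_i$ we have $\kappa_W=\ell_i(W)\kappa_{\lieg}$ for a rational number $\ell_i(W)\geq0$, as in \cite{AVE}. The \emph{index} of $W$ is
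$$
\ind W=\min_i\ell_i(W),
$$
with $\ind W=\infty$ if $G^0$ is a torus. We write $\ind X\geq1$ (resp.\ $\ind X>1$) if this inequality holds for all slice representations of $X$. For modules the two meanings agree, and $2$-modular (resp.\ $3$-modular) actions have $\ind X\geq1$ (resp.\ $\ind X>1$); see Lemma \ref{lem:index}.

Call a stratum \emph{critical} if it has codimension one, or has codimension two and lies in the closure of a stratum of codimension one.

\begin{theorem}\label{thm:fields}
Suppose that $X$ has FPIG and that every stratum $S$ satisfies the following conditions.
\begin{itemize}
\item[(a)] If $\codim\pi\inv(S)=1$, then $\codim S=1$.
\item[(b)] If $\codim\pi\inv(S)\leq2$, then the slice representation along $S$ has index at least $1$.
\end{itemize}
Then:
\begin{enumerate}
\item The image of $\pi_*$ consists of the vector fields tangent to the critical strata.
\item An algebraic or holomorphic automorphism of $Z$ permutes the strata if and only if it permutes those of codimension one.
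\item If there are no strata of codimension one, then $\pi_*$ is surjective and the stratification is locally intrinsic.
\end{enumerate}
\end{theorem}

The hypotheses hold in the $3$-principal and $2$-large cases above, but they also allow strata of codimension one. Part (1) gives the infinitesimal lifting property of \cite{KLS}: every vector field tangent to all strata lifts. For orthogonal modules this is the lifting theorem of \cite{SchLifting}, which needs no hypothesis on the index, and (2) is then \cite[\S2]{SchAdjoint}. We neither use nor reprove that theorem. For semisimple groups only the condition on the index remains, and we obtain a converse to the local form of Schwarz's theorem.

\begin{theorem}\label{thm:semisimple}
Let $G^0$ be semisimple and let $V$ be a $G$-module. If $\ind V>1$, then $V$ satisfies the hypotheses of Theorem \ref{thm:fields}. If $\ind V\geq1$, then the following are equivalent.
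\begin{enumerate}
\item $\pi_*$ is surjective.
\item The stratification of $Z$ is locally intrinsic.
\item $Z_\pr$ is the smooth locus of $Z$.
\item $Z$ has no strata of codimension one.
\end{enumerate}
\end{theorem}

Next we show that $Z$ determines not just the strata but their isotropy groups and slice representations. Primes refer to a second action $(X',G')$ of the same kind.

\begin{theorem}\label{thm:lift}
Let $X$ and $X'$ be $2$-principal with TPIG, where $\ind X\geq1$ and $\ind X'>1$.
\begin{enumerate}
\item If the analytic germs $(Z,z)$ and $(Z',z')$ are isomorphic, then the slice representations at $z$ and $z'$ are isomorphic as linear groups.
\item Suppose that $X=V$ and $X'=V'$ are modules and that $\phi\colon Z\to Z'$ is biholomorphic. Then there are an isomorphism $\sigma\colon G\to G'$ and a biholomorphism $\Phi\colon V\to V'$ with
$$
\pi'\circ\Phi=\phi\circ\pi,\qquad \Phi(gv)=\sigma(g)\Phi(v).
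$$
In particular, $d\Phi_0$ identifies $(V,G)$ with $(V',G')$, and $\phi(Z_{(H)})=Z'_{(\sigma(H))}$.
\item If $\phi$ in \textup{(2)} is algebraic, then it also lifts to a morphism $V\to V'$.
\end{enumerate}
\end{theorem}

For finite groups see \cite{Prill, KR}. For infinite groups, lifting of automorphisms was known for multiples of the adjoint representation \cite{Kuttler, SchAutoms, SchAdjoint}, for the representations of classical invariant theory, for $G^0$ a torus, and for algebraic automorphisms when $V$ is $4$-principal and contains $[\lieg,\lieg]$ \cite[1.10--1.14]{SchAutoms}. In the last two cases the index exceeds $1$.

Theorem \ref{thm:lift} applies to every faithful $3$-large module. It also applies to almost all modules in the sense of \cite{SchVF}. Indeed, fix a connected semisimple $G$ and consider the modules whose irreducible summands are all faithful for $\lieg$. Only finitely many have index at most $1$, and only finitely many fail to be $2$-large \cite[Corollary 11.6]{SchDO}. For all the others the theorem applies to the image of $G$ in $\GL(V)$. Here, and below, we use that the principal isotropy group of a stable $2$-principal module is the kernel of the action \cite[Remark 2.6]{SchVF}; \emph{stable} means that general orbits are closed.

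Schwarz found automorphisms with no lift for the modules $(2n\C^n,\SL_n)$, $(4\C^7,\mathsf G_2)$ and $(5\C^8,\Spin_7)$ \cite[Remark 1.11]{SchAutoms}. All three have index exactly $1$, so the strict inequality in Theorem \ref{thm:lift} is needed. The other bounds are also sharp (\S\ref{sec:examples}). We do not classify the intrinsic stratifications of index less than $1$, and we do not claim that the morphism in Theorem \ref{thm:lift}(3) is equivariant. Nor do we know whether a $2$-principal module with FPIG and index at least $1$ must be $2$-large.

An isomorphism of quotients gives a principal $G'$-bundle on $V$ outside codimension two. As noted in \cite[\S2]{KR}, the difficulty is that such bundles need not extend. They do extend over surfaces, so a surface germ in $V$ has a transform in $V'$. We attach a length to each surface germ, and a local second Chern class shows that the length cannot increase under the transform when $\ind V'\geq1$. By symmetry it is preserved, and if $\ind V'>1$ this forces the Chern class to vanish. We carry this out in \S\ref{sec:bundles} and \S\ref{sec:corr}, after preliminaries on the index in \S\ref{sec:index}. Theorems \ref{thm:fields} and \ref{thm:semisimple} are proved in \S\ref{sec:strata}, and Theorem \ref{thm:lift} in \S\ref{sec:lift}.

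\section{The index}\label{sec:index}
Call $h\in[\lieg,\lieg]$ \emph{rational} if $\ad h$ is semisimple with rational eigenvalues. Then $\ind V\geq1$ (resp.\ $>1$) if and only if $\kappa_V(h)-\kappa_\lieg(h)\geq0$ (resp.\ $>0$) for all rational $h\neq0$. It is enough to test one such $h$ in each $\lieg_i$. For an $\mathfrak{sl}_2$-triple with nilpositive element $e$ and neutral element $h$, we have
$$
\kappa_W(h)=2\sum_{j\geq1}j\rank(e^j|_W),
$$
since both sides equal $(n^3-n)/3$ on the simple module of dimension $n$. The argument for part (3) below goes back to \cite{AVE}.

\begin{lemma}\label{lem:index}
Let $V$ be a $G$-module.
\begin{enumerate}
\item If $\ind V\geq1$ (resp.\ $>1$), the same holds for each slice representation.
\item If $V$ is $2$-modular (resp.\ $3$-modular), then $\ind V\geq1$ (resp.\ $>1$).
\item Let $G^0$ be semisimple. If $\ind V\geq1$, then $V$ is stable. If $\ind V>1$, then $V$ has FPIG.
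\end{enumerate}
\end{lemma}

\begin{proof}
For a slice representation $(N,H)$ we have $V\simeq N\oplus\lieg/\lieh$. Thus $\kappa_N-\kappa_\lieh$ is the restriction of $\kappa_V-\kappa_\lieg$, which gives (1).

If $V$ is $k$-modular, the set of pairs $(\xi,v)\in\lieg\times V$ with $\xi\neq0$ and $\xi v=0$ has dimension at most $\dim V-k$. For a highest root vector $e\in\lieg_i$ this gives $\rank(e|_V)\geq\rank(\ad e)+k$. Now $(\ad e)^2$ has rank one and $(\ad e)^3=0$, so $\kappa_V(h)\geq\kappa_\lieg(h)+2(k-2)$. This gives (2).

For (3) let $H$ be a generic isotropy group and $0\neq\xi\in\lieh$. Since $GV^\xi$ is dense, $V=\lieg y+V^\xi$ for some $y\in V^\xi$. The map $\lieg\to V$, $\eta\mapsto\eta y$, commutes with $\xi$. If $\xi=e$ is nilpotent, then $\rank(e^j|_V)\leq\rank(\ad e)^j$ for all $j\geq1$. The inequality is strict for $j=1$, as $e\in[e,\lieg]$ and $ey=0$. This contradicts $\ind V\geq1$. Hence $H^0$ is a torus. A module of a semisimple group with reductive generic isotropy group is stable \cite{Popov}. Finally, if $H^0$ is nontrivial, we may take $\xi$ rational. Comparing its nonzero eigenvalues on $V$ and $\lieg$, we get $\kappa_V(\xi)\leq\kappa_\lieg(\xi)$, so $\ind V\leq1$.
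\end{proof}

Let $Z_1\subset Z$ be the union of the strata of codimension at most one.

\begin{proposition}\label{prop:divisor}
Suppose that $X$ has FPIG and that the slice representations along the strata of codimension one have index at least $1$. Let $Y\subset X$ be an irreducible hypersurface meeting $\pi\inv(Z_1)$. Then a general point of $Y$ has finite isotropy group.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. We may assume that $Y$ misses $X_\pr$. By the slice theorem we reduce to the case where $G$ is connected, $X=V$ is a module with FPIG, $\ind V\geq1$, $\dim Z=1$, and $Y$ is a component of the null cone.

Suppose that $Y\cap GV^\mu$ is dense in $Y$ for a nontrivial one-parameter subgroup $\mu$. Let $V_+$ and $V_-$ be the sums of its nonnegative and of its nonpositive weight spaces. The sets $\overline{GV_\pm}$ are irreducible, contain $Y$ and miss $V_\pr$, so they equal $Y$. At a smooth point $y$ of $Y$ lying in $V^\mu$ we get $T_yY\supset V_++V_-=V$, which is absurd. Up to the action of $G$ there are finitely many spaces $V^\mu$. Hence, for general $y\in Y$, the group $G_y^0$ is unipotent and lies in $G_s=[G,G]$. Now $(V,G_s)$ has FPIG and index at least $1$, and $Y$ is the zero set of a $G_s$-invariant. If $G_s\neq G$, we are done by induction.

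So let $G$ be semisimple and nontrivial, of dimension $n$. Then $\dim V=n+1$ and $\O(V)^G=\C[f]$, where $f$ is irreducible and homogeneous, say of degree $d$, and $Y=f\inv(0)$. The open stratum of Hesselink's stratification of the null cone (\cite{Hesselink}, \cite[\S5.6]{PV}) provides a rational $\lambda\in\lieg$ and a smooth point $y$ of $Y$ with
$$
\lambda y=y,\qquad T_yY=\lieg y+V_{\geq1},
$$
where $V_{\geq1}$ is the sum of the eigenspaces of $\lambda$ with eigenvalue at least $1$. Let $\rho$ act as $1-\lambda$ on $V$ and as $-\ad\lambda$ on $\lieg$. Its weights on $T_yY/\lieg y$ are at most $0$. Since $\rho y=0$ and $df_y\neq0$, there is a vector $w$ of weight $d$ with $df_y(w)=1$, and then $f(y+sw)=s$.

Give the variable $s$ weight $-d$. The map $\lieg[s]\to V[s]$, $\xi\mapsto\xi(y+sw)$, preserves weights. It is injective because $y+sw\in V_\pr$ for $s\neq0$. By the graded Smith normal form, there are homogeneous bases $\xi_1,\dots,\xi_n$ and $v_0,\dots,v_n$ in which it is $\xi_i\mapsto s^{k_i}v_i$. If $v_i$ has weight $m_i$, then $\xi_i$ has weight $m_i-k_id$. The form $df_{y+sw}$ kills $v_1,\dots,v_n$. Hence their values at $s=0$ are a basis of $T_yY$, and $m_0=d$. Those with $k_i>0$ give a basis of $T_yY/\lieg y$, so $m_ik_i\leq0$ for all $i\geq1$. Therefore
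\begin{align*}
0<\dim V+\kappa_V(\lambda)-\kappa_\lieg(\lambda)&=\tr_V\rho^2-\tr_\lieg\rho^2\\
&=d^2+\sum_{i\geq1}(2m_ik_id-k_i^2d^2)\leq d^2\Big(1-\sum_{i\geq1}k_i^2\Big).
\end{align*}
Thus all $k_i$ vanish, which means that $\lieg_y=0$.
\end{proof}

\section{Extending principal bundles}\label{sec:bundles}
From now on sheaves, bundles and maps are holomorphic unless stated otherwise. Let $T$ be a complex manifold, $B\subset T$ a closed analytic set of codimension at least two, and $j\colon T\setminus B\to T$ the inclusion. Let $P$ be a principal $G$-bundle on $T\setminus B$. A $G$-module $W$ gives a vector bundle $P_W$, and we put $\E_W=j_*P_W$. We call $P$ \emph{coherent} if all the $\E_W$ are coherent; they are then reflexive. By Serre's theorem \cite{Serre}, $\E_W$ is coherent as soon as $P_W$ is a quotient of the restriction of a coherent sheaf on $T$. Thus coherence is preserved by pullback, provided the inverse image of $B$ has codimension at least two.

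The first lemma is well known; compare \cite{CTS}.

\begin{lemma}\label{lem:codim3}
Let $P$ be coherent and let $W$ be faithful. Then $P$ extends over $x\in B$ if and only if $\E_W$ is free at $x$. Thus $P$ extends outside a closed analytic set $\Sigma\subset B$ of codimension at least three in $T$. Sections, isomorphisms and equivariant maps to modules extend with it.
\end{lemma}

\begin{proof}
Suppose that $\E_W$ is free near $x$. Then $P$, as a reduction of the frame bundle, is given by a map to the affine variety $\GL(W)/G$. Maps to affine varieties extend across $B$, which also proves the last assertion. A reflexive sheaf is locally free outside codimension three.
\end{proof}

Now let $T$ be a ball about $0$ in $\C^2\times\C$, with last coordinate $t$, and let $T_0=\{t=0\}$. Let $P$ be coherent on $T\setminus\{0\}$. Its restriction to $T_0\setminus\{0\}$ extends to a bundle $P^0$ on $T_0$. Restriction embeds $\E_W/t\E_W$ in $P^0_W$, and we let $c(W)$ be the length of the cokernel.

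\begin{lemma}\label{lem:chern}
There are integers $c_i\geq0$ such that $c(W)=\sum_i\ell_i(W)c_i$ for all $G$-modules $W$. If all $c_i$ vanish, then $P$ extends over $0$.
\end{lemma}

\begin{proof}
As $T\setminus\{0\}$ is simply connected, we may reduce the structure group to $G^0$. The bundles $P_{\lieg_i}$ are then summands of $P_\lieg$, and we set $c_i=c(\lieg_i)$.

Take a small closed ball $\mathbb B\subset T_0$ about $0$ and a small $\epsilon>0$. Let $Q$ be the boundary of $\mathbb B\times[0,\epsilon]$. It is a $4$-sphere which agrees with $T_0$ near $0$, so $P$ and $P^0$ together give a topological bundle $P^Q$ on $Q$. Being reflexive, $\E_W$ has a resolution $0\to\O^a\to\O^b\to\E_W\to0$ near $0$. We obtain a complex of vector bundles
$$
0\to\C^a\to\C^b\to P^Q_W\to0
$$
on $Q$. It is exact away from $0$, and near $0$ it is a holomorphic resolution of a sheaf of length $c(W)$. Its class in $K(Q)$ is therefore $c(W)$ times the Koszul class of a point \cite{AH}, so that
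$$
c(W)=\int_Q\operatorname{ch}_2(P^Q_W).
$$
We can use the same $Q$ for $W$ and for the $\lieg_i$. By Chern--Weil theory the right side is linear in the quadratic form $\kappa_W$. The difference $\kappa_W-\sum\ell_i(W)\kappa_{\lieg_i}$ is a combination of products of characters, and these contribute nothing since $H^2(Q)=0$. This proves the formula. If $c(W)=0$, then $\E_W/t\E_W$ is free, hence so is $\E_W$, and Lemma \ref{lem:codim3} applies.
\end{proof}

The next lemma is a variant of an argument of Horrocks \cite{Horrocks}.

\begin{lemma}\label{lem:horrocks}
Let $P$ and $\Sigma$ be as in Lemma \ref{lem:codim3}, with $P$ extended to $T\setminus\Sigma$. Let $L$ be a three-dimensional submanifold through $x$ with $L\cap\Sigma\subset\{x\}$. If $P|_{L\setminus\{x\}}$ extends to $L$, then $x\notin\Sigma$.
\end{lemma}

\begin{proof}
Join the germs of $L$ and $T$ at $x$ by a flag of submanifolds. Each member meets $\Sigma$ in codimension at least three. It suffices to pass from one member $\{t=0\}$ to the next, whose local ring we call $R$. For $W$ faithful, the stalks of the two sheaves $\E_W$ are a reflexive $R$-module $E$ and a free $R/t$-module $F$. There is an exact sequence
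$$
0\to E/tE\to F\to C\to0
$$
with $C$ supported in $\Sigma$. If $C\neq0$, localize at a minimal prime of $C$. Then $(R,\mm)$ is regular of dimension $r\geq4$, and $C\neq0$ has finite length. As $F$ has depth at least three, $H^1_\mm(E/tE)=C$ and $H^2_\mm(E/tE)=0$. Since $H^1_\mm(E)=0$, we get an exact sequence
$$
0\to C\to H^2_\mm(E)\xrightarrow{\ t\ }H^2_\mm(E)\to0.
$$
At a nonmaximal prime the reflexive module $E$ has projective dimension less than $r-2$. So $\operatorname{Ext}^{r-2}(E,R)$ has finite length, and by local duality so does $H^2_\mm(E)$. This forces $C=0$. Hence $E/tE=F$ and $E$ is free.
\end{proof}

\section{Correspondences}\label{sec:corr}
Let $(V,G)$ and $(V',G')$ be modules with FPIG. Let $\phi\colon\Omega\to\Omega'$ be a biholomorphism between open subsets of $Z$ and $Z'$, and put $M=\pi\inv(\Omega)$ and $M'=(\pi')\inv(\Omega')$.

\begin{definition}
A \emph{correspondence over $\phi$} is a $(G\times G')$-manifold $P$ with maps
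$$
M\setminus B\xleftarrow{\ p\ }P\xrightarrow{\ p'\ }M'\setminus B',\qquad \pi'p'=\phi\pi p.
$$
Here $B$ and $B'$ are invariant closed analytic sets of codimension at least two, containing all points with infinite isotropy group. The map $p$ is a $G$-equivariant principal $G'$-bundle, and $p'$ is a $G'$-equivariant principal $G$-bundle.
\end{definition}

\begin{example}\label{ex:canonical}
Let $V$ and $V'$ be $2$-principal with TPIG. The set $U$ of $z\in\Omega\cap Z_\pr$ with $\phi(z)\in Z'_\pr$ has complement of codimension at least two in $\Omega$. The quotient maps are principal bundles over $Z_\pr$ and $Z'_\pr$. Hence
$$
P=\{(v,v')\mid \pi(v)\in U,\ \pi'(v')=\phi(\pi(v))\}
$$
is a correspondence over $\phi$.
\end{example}

Fix a correspondence $P$.

\begin{lemma}\label{lem:coherent}
The bundles $p$ and $p'$ are coherent.
\end{lemma}

\begin{proof}
By symmetry we need only treat $p$. Taking finitely many transversals to orbits, we find a smooth affine scheme $C$ and an equivariant \'etale morphism $G'\times C\to V'$ whose image is the set of points with finite isotropy group. By Zariski's main theorem, $G'\times C$ is open and dense in the normalization $\widehat V$ of $V'$ in its function fields. Since $p'$ is a submersion,
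$$
\nu\colon\widehat M=(P\times_{V'}\widehat V)/G'\to M\setminus B
$$
is a normal finite branched cover. Its dense open subset $\widehat M^\circ=P\times_{V'}C$ is \'etale and surjective over $M\setminus B$, and $\nu^*P$ has a tautological section there. This section is meromorphic on $\widehat M$, because the projection $G'\times C\to G'$ is a rational map on $\widehat V$. So for any $G'$-module $W$ there are meromorphic sections $e_1,\dots,e_r$ of $\nu^*P_W$ which form a frame on $\widehat M^\circ$. Let $\Gamma$ be the least effective Weil divisor bounding their poles. It misses $\widehat M^\circ$.

By the Remmert--Stein theorem, the branch divisor of $\nu$ extends across $B$. Hence $\nu$ extends to a normal finite cover of $M$ \cite{GR}. By Remmert--Stein again, $\Gamma$ extends to that cover. Thus $\nu_*\O(-\Gamma)^r$ is coherent on $M$. On $M\setminus B$ it maps to $P_W$ by sending $(h_i)$ to the trace of $\sum h_ie_i$. This map is onto, since every fiber of $\nu$ meets $\widehat M^\circ$. Now apply Serre's theorem.
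\end{proof}

Let $\overline P$ be the extension of $p$ to $M\setminus\Sigma$ given by Lemma \ref{lem:codim3}. The map $p'$ extends to $\overline P$. Define
$$
\NN=\coker(\O_V\otimes\lieg\to\O_V\otimes V),
$$
where the map is $\xi\mapsto\xi v$ at $v$, and define $\NN'$ likewise. We will use the following consequence of the left exactness of $j_*$. If a map of reflexive sheaves is an embedding of vector bundles outside codimension two, then its cokernel is torsion free. For example, $\NN$ is torsion free on $M$.

Both $p^*\NN$ and $(p')^*\NN'$ are the normal bundle to the $(G\times G')$-orbits in $P$. Hence $\NN\simeq\coker(P_{\lieg'}\to P_{V'})$ on $M\setminus B$. If $\theta$ is a local section of $\overline P$ and $u=p'\theta$, this isomorphism is induced by $du$. Since $u^*\NN'$ is torsion free, $du$ induces a map
\begin{equation}\label{eq:du}
\NN\to u^*\NN'
\end{equation}
on the whole domain of $\theta$.

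A \emph{surface} in $M$ is a germ $s\colon(\C^2,0)\to M$ with $s\inv(B)\subset\{0\}$. The sheaf $s^*\NN$ is torsion free, and locally free away from $0$. Set
$$
\delta(s)=\length\big((s^*\NN)^{**}/s^*\NN\big).
$$
By Lemma \ref{lem:codim3}, $s^*P$ extends over $0$, so $s$ has a lift $\tilde s$ to $P$ on a punctured neighborhood of $0$. Then $s'=p'\tilde s$ extends over $0$ and is a surface in $M'$, which we call a \emph{transform} of $s$. Note that $s$ is in turn a transform of $s'$, and that $\tilde s$ identifies the double duals of $s^*\NN$ and $(s')^*\NN'$.

For $v\in V$ consider the germ $f(x,t)=s(x)+tv$ at $0\in\C^2\times\C$. For $t\neq0$ the map $(x,t,v)\mapsto s(x)+tv$ is a submersion. Since $\codim\Sigma\geq3$, for almost all $v$ the part of $f\inv(\Sigma)$ where $t\neq0$ has dimension at most zero. Then $f\inv(\Sigma)\subset\{0\}$ as germs. Choose such a $v$, and let $c$ and the $c_i$ be attached to the $G'$-bundle $f^*\overline P$ by Lemma \ref{lem:chern}.

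\begin{proposition}\label{prop:key}
We have
$$
\delta(s)-\delta(s')\geq c(V')-c(\lieg')=\sum_i(\ell_i(V')-1)c_i.
$$
\end{proposition}

\begin{proof}
The equality is Lemma \ref{lem:chern}. Form the sheaves $\E_W$ from $f^*\overline P$ and put
$$
\A=f^*\NN,\qquad\A'=\coker(\E_{\lieg'}\to\E_{V'}).
$$
The germ $f\inv(B)$ meets $T_0=\{t=0\}$ at most in $0$, so it has dimension at most one. Thus $\A$ and $\A'$ are torsion free. They agree off $f\inv(B)$, so they lie in a common double dual $\F$. By \eqref{eq:du}, $\A\subset\A'$ away from $0$.

For a map $\alpha$ with kernel and cokernel of finite length, put $\chi(\alpha)=\length\coker\alpha-\length\ker\alpha$. This is additive under composition. By the snake lemma, $\chi(\A/t\A\to\F/t\F)$ equals $\chi$ of multiplication by $t$ on $\F/\A$. The latter is the sum, over the branches of $f\inv(B)$, of the generic length of $\F/\A$ along the branch times the intersection number of the branch with $T_0$. The same holds for $\A'$. Therefore
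\begin{equation}\label{eq:chi}
\chi(\A/t\A\to\F/t\F)\geq\chi(\A'/t\A'\to\F/t\F).
\end{equation}
Composing with $\F/t\F\to\F_0:=(s^*\NN)^{**}$, we may replace the target by $\F_0$ on both sides. The left side becomes $\delta(s)$. To compute the right side, trivialize the bundle on $T_0$ by $\tilde s$. We get a commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\E_{\lieg'}/t\E_{\lieg'}&\to&\E_{V'}/t\E_{V'}&\to&\A'/t\A'&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\O_{T_0}\otimes\lieg'&\to&\O_{T_0}\otimes V'&\to&(s')^*\NN'&\to&0.
\end{array}
$$
The last vertical map has $\chi=c(V')-c(\lieg')$, and $(s')^*\NN'\to\F_0$ has $\chi=\delta(s')$. So the right side becomes $c(V')-c(\lieg')+\delta(s')$.
\end{proof}

\begin{theorem}\label{thm:extend}
Suppose that $\ind V\geq1$ and $\ind V'\geq1$.
\begin{enumerate}
\item The maps \eqref{eq:du} are isomorphisms at all points of $M\setminus\Sigma$.
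\item If $\ind V'>1$, then $\Sigma$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:key} gives $\delta(s)\geq\delta(s')$ for every surface $s$. Exchanging the two sides gives the opposite inequality, so $\delta(s)=\delta(s')$.

Let $x\in M$ and let $s$ parametrize a general affine plane through $x$. If $x\notin\Sigma$, we may take $s'=us$. Then \eqref{eq:du} pulls back to an inclusion $s^*\NN\subset(s')^*\NN'$ of subsheaves with the same colength in their double dual. This is an equality, so \eqref{eq:du} is onto at $x$ by Nakayama's lemma. It is injective since $\NN$ is torsion free. This proves (1).

For any $x$, the germ $f$ above parametrizes a three-dimensional affine subspace through $x$. If $\ind V'>1$, then Proposition \ref{prop:key} forces all $c_i$ to vanish. Lemmas \ref{lem:chern} and \ref{lem:horrocks} give $x\notin\Sigma$. (If $V$ is too small to contain these subspaces, then $B$ or $\Sigma$ is empty and there is nothing to prove.)
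\end{proof}

\section{Preserving the stratification}\label{sec:strata}
We recall some standard facts \cite{Snow, Roberts}. Locally over $Z$, the space $X$ is $G\times^HM$, where $M$ is a saturated neighborhood of $0$ in a slice representation. The map $\pi$ sends invariant closed analytic sets to closed analytic sets. Holomorphic covariants are generated locally over $Z$ by algebraic ones. By faithful flatness, an element of $\lieA(Z)$ therefore lies in the image of $\pi_*$ if it has invariant holomorphic lifts locally over $Z$. Finally, by the proof of \cite[Proposition 2.2]{SchVF}, the values at $z$ of the liftable vector fields form the tangent space of the stratum through $z$.

Let $V$ be a module with FPIG in which the points with infinite isotropy group have codimension at least two. Then $\NN$ is torsion free, and over $Z_\pr$ it is the pullback of the tangent bundle. So any two lifts of a vector field on $Z$ have the same image in $\NN$.

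Let $D$ be a vector field near $z_0\in Z$, with local flow $\phi_t$. For a small neighborhood $\Omega$ of $z_0$ and a small disc $\DD$ about $0$, put
$$
\phi(z,t)=(\phi_t(z),t),\qquad(z,t)\in\Omega\times\DD.
$$
This is a biholomorphism between open subsets of $\quot{(V\oplus\C)}G$, where $G$ acts trivially on $\C$. We also write $\pi$ for the quotient map of $V\oplus\C$.

\begin{lemma}\label{lem:flow}
Let $C_1$ be a closed analytic subset of a neighborhood of $z_0$ with $\codim\pi\inv(C_1)\geq2$. Suppose that $D$ is tangent to $C_1$ and has local invariant lifts outside $C_1$. Then there is a correspondence over $\phi$.
\end{lemma}

\begin{proof}
Cover the complement of $C_1$ by open sets $U_i$ over which $D$ has invariant lifts $A_i$. They agree in $\NN$, so $A_i(v)-A_j(v)=a_{ij}(v)v$ for unique equivariant maps $a_{ij}$ to $\lieg$.

An integral curve of $A_i$ exists as long as its image exists in $U_i$; compare \cite[\S3]{SchAutoms}. Indeed, let $F_1=\mathrm{id},F_2,\dots,F_m$ generate the covariants $V\to V$. Locally over $U_i$, each $A_i(F_k)$ is a combination of the $F_l$ with invariant coefficients. So along the curve the $F_k$ satisfy a linear differential equation whose coefficients depend only on the image curve.

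For $z\in\Omega\setminus C_1$ and $t\in\DD$, the path $\tau\mapsto\phi_{\tau t}(z)$, $0\leq\tau\leq1$, misses $C_1$. Subdivide $[0,1]$ into closed intervals, each of which is mapped into some $U_i$, and record the indices by a step function $\bi(\tau)$. The same data work for all $(z,t)$ in an open set $O_\bi$. For $(v,t)\in\pi\inv(O_\bi)$ solve
$$
\dot\gamma_\bi=tA_{\bi(\tau)}(\gamma_\bi),\qquad\gamma_\bi(0)=v.
$$
Then $\Psi_\bi(v,t)=(\gamma_\bi(1),t)$ is an equivariant biholomorphism $\pi\inv(O_\bi)\to\pi\inv(\phi(O_\bi))$. Over $O_\bi\cap O_\bj$ define a path $g_{\bi\bj}$ in $G$ by
$$
g_{\bi\bj}\inv\dot g_{\bi\bj}=t\,a_{\bi(\tau)\bj(\tau)}(\gamma_\bj),\qquad g_{\bi\bj}(0)=1.
$$
Differentiating, we see that $g_{\bi\bj}\gamma_\bj=\gamma_\bi$. So the path $g_{\bi\bk}\inv g_{\bi\bj}g_{\bj\bk}$ lies in $G_{\gamma_\bk(\tau)}=G_v$. It starts at $1$, and $G_v$ is finite for general $v$, so it is constant. Thus the maps $b_{\bi\bj}=g_{\bi\bj}(1)$ form a holomorphic cocycle. They satisfy $\Psi_\bi=b_{\bi\bj}\Psi_\bj$ and $b_{\bi\bj}(hx)=hb_{\bi\bj}(x)h\inv$ for $h\in G$.

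Glue the spaces $\pi\inv(O_\bi)\times G$ by $(x,g)_\bi=(x,gb_{\bi\bj}(x))_\bj$. The formulas
$$
(h,h')(x,g)_\bi=(hx,h'gh\inv)_\bi,\qquad p(x,g)_\bi=x,\qquad p'(x,g)_\bi=g\Psi_\bi(x)
$$
are compatible with the gluing. After deleting the points over which the isotropy group is infinite, we have a correspondence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $D$ be a holomorphic vector field on an open set $U\subset Z$ which is tangent to the critical strata. We claim that $D$ has local invariant lifts. The hypotheses pass to slice representations, so we may assume that $X=V$ is a module. By (a), (b) and Proposition \ref{prop:divisor}, the points with infinite isotropy group have codimension at least two. The fibers of $\pi$ over $Z_1$ have dimension $\dim G$. With (a), this shows that the inverse image of an analytic set of codimension at least two has codimension at least two.

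The field $D$ lifts locally over $Z_\pr$. Along a stratum of codimension one, the slice representation is $N^H\oplus W$ with $\O(W)^H=\C[f]$. The fields tangent to $\{f=0\}$ are generated by the constant fields on $N^H$ and by $f\partial/\partial f$, which comes from the Euler field of $W$. Hence $D$ lifts locally over $U\cap Z_1$. The lifts define an invariant section $A$ of $\NN^{**}$ on $\pi\inv(U)$.

Let $Y$ be the support of the class of $A$ in $\NN^{**}/\NN$. Since $\NN$ has projective dimension at most one, it has depth at least two at primes of height at least three. So the associated primes of $\NN^{**}/\NN$ have height two, and $Y$ is empty or of pure codimension two. Over a Stein open set missing $C=\pi(Y)$, we can represent $A$ by a vector field and average over a maximal compact subgroup. Thus $C$ is exactly the set of points near which $D$ does not lift. It is analytic and misses $Z_1$.

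Suppose that $C\neq\emptyset$. Choose a smooth point $z_0\in C$ near which $C$ lies in a single stratum $S$, and near which $D$ is either everywhere or nowhere tangent to $C$. Then $\pi\inv(S)$ contains a nonempty open subset of $Y$, so (b) applies to $S$. Passing to the slice at $z_0$, we may assume that $z_0=\pi(0)$ and $\ind V\geq1$. There is a correspondence over $\phi$ in each of the following three cases.
\begin{itemize}
\item $D$ is tangent to $C$. Use Lemma \ref{lem:flow} with $C_1=C$.
\item $D$ is not tangent to $C$ and $\codim C\geq3$. Use Lemma \ref{lem:flow}, taking for $C_1$ the germ swept out by $C$ under the flow.
\item $D$ is not tangent to $C$ and $\codim C=2$. Then $C=S$ near $z_0$, so $S$ is not critical. Hence the slice $V$ has no strata of codimension one, and it is $2$-principal by (a). After dividing $G$ by the finite kernel of the action we have TPIG. Use Example \ref{ex:canonical}.
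\end{itemize}
Apply Theorem \ref{thm:extend}(1), with both modules equal to $V\oplus\C$. The sheaf $\widetilde\NN$ of this module is the direct sum of $\O\,\partial_t$ and the pullback of $\NN$. Off $\Sigma$, the section $u^*\partial_t$ is the image under \eqref{eq:du} of a section of $\widetilde\NN$. Since $\phi_*(\partial_t-D)=\partial_t$, this section equals $\partial_t-A$ on the dense set where $x$ and $u(x)$ are both principal. Hence $Y\times\DD\subset\Sigma$ over $\Omega\times\DD$. But there $Y\times\DD$ is nonempty of codimension two, while $\codim\Sigma\geq3$. This contradiction proves the claim, and with it (1).

For the rest we argue as in \cite[Corollary 2.3]{SchVF}. By the claim, the values at $z$ of the local fields tangent to the critical strata form the tangent space of the stratum through $z$. So any biholomorphism preserving this sheaf of fields preserves the dimensions of the strata. This gives (3). For (2), let $R$ be the union of the strata of codimension one. The closures of the critical strata are the components of $\overline R$ and the components of $\overline R\setminus R$ of codimension two in $Z$. An automorphism preserving $R$ permutes these closures, so it preserves the sheaf and permutes the strata. The converse is clear.
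\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semisimple}]
A $G^0$-stable hypersurface in $V$ is the zero set of a $G^0$-invariant, so its image in $Z$ is a hypersurface. This gives (a), and Lemma \ref{lem:index} gives the remaining hypotheses if $\ind V>1$.

Now let $\ind V\geq1$. If (4) holds, then $V$ is $2$-principal by (a) and stable by Lemma \ref{lem:index}. The principal isotropy group is then the kernel of the action, which is finite. So Theorem \ref{thm:fields} gives (1) and (2). All smooth points of $Z$ have isomorphic neighborhoods, so (2) implies (3). Finally, $Z$ is normal, hence smooth at a general point of any stratum of codimension one. Such a stratum contradicts (3). It also contradicts (1), since some element of $\lieA(Z)$ is transverse to it.
\end{proof}

\section{Lifting isomorphisms}\label{sec:lift}
\begin{proposition}\label{prop:lift}
Let $V$ and $V'$ be $2$-principal with TPIG, where $\ind V\geq1$ and $\ind V'>1$. Let $\phi\colon\Omega\to\Omega'$ be as in \S\ref{sec:corr}, with $M$ Stein and star-shaped about $0$. Then there are an injective homomorphism $\sigma\colon G\to G'$ and a $\sigma$-equivariant lift $\Phi\colon M\to M'$ of $\phi$ such that
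$$
G'\times^GM\to M',\qquad[g',v]\mapsto g'\Phi(v),
$$
is biholomorphic.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:extend}(2), the correspondence of Example \ref{ex:canonical} extends to a principal $G'$-bundle $\overline P$ on $M$. The action of $G$ and the map $p'$ extend by Lemma \ref{lem:codim3}. Since $M$ is Stein, $\overline P$ has a holomorphic connection, and averaging over a maximal compact subgroup makes it $G$-invariant. Parallel transport along the segments from $0$ gives a trivialization $\overline P\simeq M\times G'$ in which
$$
g(v,g')=(gv,g'\sigma(g)\inv).
$$
Here $\sigma\colon G\to G'$ describes the action on the fiber over $0$. It is algebraic because $G$ is reductive. We have $p'(v,g')=g'\Phi(v)$, where $\Phi$ is a $\sigma$-equivariant lift of $\phi$.

The fiber of $\NN$ at $0$ is $V$, so $d\Phi_0$ is injective by Theorem \ref{thm:extend}(1). Hence $\ker\sigma$ acts trivially on $V$, and it is trivial. Thus $\overline P/G=G'\times^GM$ is a Stein manifold. The map in the statement restricts to an isomorphism from the dense open set $P/G$ onto $M'\setminus B'$. Its inverse has a Stein target, so it extends across $B'$.
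\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
If $M'$ in Proposition \ref{prop:lift} contains a $G'$-fixed point, then so does $G'/\sigma(G)$. In that case $\sigma$ is an isomorphism and $\Phi$ is biholomorphic. Taking $M=V$ gives (2). For (1), apply the proposition to the two slice representations, with $M=\{v\mid |f_i(v)|<\epsilon\text{ for all }i\}$ for homogeneous generators $f_i$ of the invariants. Then $d\Phi_0$ is the required isomorphism.

If $\phi$ is algebraic, so is $P$. The algebraic reflexive extension of $P_W$ to $V$ has analytification $\E_W$, so it is locally free. As in Lemma \ref{lem:codim3}, it follows that $\overline P$ and $p'$ are algebraic. The \'etale cover $\overline P/(G')^0$ of $V$ is trivial. By Raghunathan's theorem \cite{Raghunathan}, an algebraic principal bundle on complex affine space with connected reductive structure group is trivial. So $\overline P$ has an algebraic section $\theta$, and $p'\theta$ is a morphism lifting $\phi$.
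\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}
The module $((2n+1)\C^{2n},\Sp_{2n})$ has TPIG and index $(2n+1)/(2n+2)$. Its quotient is the space of skew matrices of size $2n+1$, stratified by rank. There are no strata of codimension one, and translations do not preserve the stratification. So the constant $1$ cannot be lowered in Theorem \ref{thm:fields} or Theorem \ref{thm:semisimple}.
\end{example}

\begin{example}
Following \cite[Example 2.4]{SchAutoms}, consider $((2n+1)\C^{n+1},\SL_{n+1})$ and $((2n+1)\C^n,\SL_n)$ for $n\geq2$. Both are $2$-principal with TPIG, and their quotients are the cones over dual Grassmannians, hence isomorphic. The indices are $(2n+1)/(2n+2)$ and $(2n+1)/(2n)$. So the bound $\ind X\geq1$ in Theorem \ref{thm:lift} cannot be lowered.
\end{example}

\begin{example}
Let $\C^*$ act on $\C^3$ with weights $1,1,-1$. Then $Z=\C^2$, with strata $\{0\}$ and its complement, so condition (a) is needed. The $\SL_2$-module $\C^2\oplus S^2\C^2$ has index $5/4$. Its quotient is $\C^2$, with coordinates the discriminant $a$ and the resultant $b$. The strata are $\{b\neq0\}$, $\{b=0,\ a\neq0\}$ and $\{0\}$. The field $\partial/\partial a$ is tangent to the stratum of codimension one but not to the origin. So, unlike in the orthogonal case, the critical strata of codimension two are needed in Theorem \ref{thm:fields}(1).
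\end{example}

\begin{example}
The converse of Schwarz's theorem fails for small index. Let $G=\SL_5\times\SL_2$ and $V=3(\C^5\otimes\C^2)\oplus\C^2$, which has index $3/5$. Then $\quot V{\SL_5}\simeq4\C^2$, where the vectors $v_1,v_2,v_3$ have degree $5$ and $v_4$ has degree $1$. So $Z$ is the cone over a smooth quadric of dimension four. Away from the vertex we have $(v_1,v_2,v_3)\neq0$ and the isotropy groups are trivial. Hence the strata are the vertex and the smooth locus, and the stratification is locally intrinsic. But $v_4\,\partial/\partial v_1$ gives a nonzero element of $\lieA(Z)$ of degree $-4$, and this cannot come from $V$.
\end{example}

\end{document}
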